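# Finding primes with the weak pigeonhole principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reduce the problem of finding a prime between $N$ and $2N$, in deterministic polynomial time, to a version of Lossy-Code for integers given with their factorizations. That problem lies in TFZPP, so this answers a question of Fleming, Grosser, Jain, Li, Ren, Shirley and Yuan. We also show that, for some $c>0$, finding a prime in $(N,N+N^{1-c}]$ in a prescribed odd class modulo a power of two up to $N^c$ reduces to Lossy-Code with a factoring oracle.

## 1. Introduction

Bertrand's postulate, proved by Chebyshev in 1852, guarantees a prime in $(N,2N]$ for every $N\ge1$. The task of producing one, given $N$ in binary, is known as **Bertrand–Chebyshev**. Primes are plentiful and easy to recognize [AKS04], so this problem belongs to TFZPP, the class of total NP search problems solvable in expected polynomial time. No deterministic polynomial-time algorithm is known; see [TCH12], and [Ye26] for recent subexponential algorithms.

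Papadimitriou [Pap94] proposed classifying total search problems by the combinatorial principle that guarantees a solution. Bertrand–Chebyshev has resisted this classification [GP18, FGJ+26]. The natural candidate is the weak pigeonhole principle in the form of **Lossy-Code**: given circuits $\mathrm{Enc}\colon X\to Y$ and $\mathrm{Dec}\colon Y\to X$ with $|Y|\le|X|/2$, find $w$ with $\mathrm{Dec}(\mathrm{Enc}(w))\ne w$. If the circuits may contain gates that factor integers, the resulting class is denoted by $\mathrm{LOSSY}^{\mathrm{Factoring}}$.

Building on Paris, Wilkie and Woods [PWW88], Korten [Kor22] showed that finding a prime between $2^n$ and $2^{32n}$ lies in $\mathrm{LOSSY}^{\mathrm{Factoring}}$. Ghentiyala and Li [GL25] call this problem Weak-Bertrand and study it further. These results do not reach $(N,2N]$, and they involve an oracle with no known randomized polynomial-time algorithm. Fleming et al. [FGJ+26] ask for a natural problem in TFZPP to which Bertrand–Chebyshev reduces.

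We give such a problem. Write $[t]=\{1,\dots,\lfloor t\rfloor\}$. A *box* is a set $[M_0]\times[M_1]\times\dots\times[M_k]$. An element of a box is *in factored form* if its coordinates $1,\dots,k$ are given by their prime factorizations, in a fixed canonical encoding.

> **Factored-Lossy-Code.** We are given boxes $X,Y$ with $|Y|\le|X|/2$ and ordinary Boolean circuits $\mathrm{Enc},\mathrm{Dec}$. Find $w\in X$, in factored form, such that either $\mathrm{Enc}(w)$ is not an element of $Y$ in factored form, or $\mathrm{Dec}(\mathrm{Enc}(w))$ is not the tuple $w$ written in binary.

The case $k=0$ is Lossy-Code. At least half of $X$ consists of solutions, and uniformly random integers can be generated together with their factorizations in expected polynomial time [Bac88, Kal03]. Hence the problem is in TFZPP. It is also clearly in $\mathrm{LOSSY}^{\mathrm{Factoring}}$. All reductions below are deterministic, polynomial-time and many-one.

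**Theorem 1.1.** *Bertrand–Chebyshev reduces to Factored-Lossy-Code. More generally, for each fixed $A\ge0$, so does the problem of finding a prime in $(N,N+N/(\log N)^A]$ for sufficiently large $N$.*

With the oracle we can also treat exponentially thinner sets.

**Theorem 1.2.** *There is $c>0$ such that the following problem lies in $\mathrm{LOSSY}^{\mathrm{Factoring}}$. Given a sufficiently large $N$, a power of two $q\le N^c$ and an odd integer $a$, find a prime $p\in(N,N+N^{1-c}]$ with $p\equiv a\pmod q$.*

This covers, for example, finding a prime in which a fixed positive proportion of the leading and trailing bits is prescribed. It also covers finding an $O(m)$-bit prime congruent to $1$ modulo $2^m$. Under the generalized Riemann hypothesis, factoring reduces deterministically to problems in PPA and PPP [Jeř16]. The problems in both theorems then lie in $\mathrm{LOSSY}^{\mathrm{PPA}}$ and $\mathrm{LOSSY}^{\mathrm{PPP}}$, as was shown for Weak-Bertrand in [GL25]. The theorems themselves use no such hypothesis. We do not obtain a reduction to plain Lossy-Code, and we do not treat general large moduli.

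The idea that approximate counting arguments can be witnessed by Lossy-Code comes from work of Jeřábek, Wilkie and Thapen in bounded arithmetic [Jeř07, Tha02]; see also [CLOW26]. We prove a direct version that keeps track of factorizations. Theorem 1.2 adapts the method of Erdős and Selberg [Erd49, Sel49], together with Brun's sieve and a three-term identity as in linearity testing [BLR93]. For related elementary approaches to primes in progressions and short intervals, see [FI23, MMT24, Gra26]. The only analytic results that we quote are the prime number theorem with error $O_A(x/\log^A x)$ and Mertens' estimate for $\sum\Lambda(k)/k$, including its version modulo $8$.

## 2. The proof

Put $L=\log N$. *Polynomial* means $L^{O(1)}$, and *efficient* means computable in polynomial time with a factoring oracle. Logarithms are tacitly replaced by rational approximations with error $N^{-100}$.

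We will read a solution of Lossy-Code as a supply of random samples. Such samples need not estimate sums correctly. We can, however, force them to give consistent answers when the same sum is estimated in two ways.

A *word* is an element of $\{0,\dots,M-1\}$, where $M\ge N^L$ has polynomially many bits. A word $x$ selects the element of rank $\lfloor x|I|/M\rfloor$ in an interval $I$ of integers. A *sampler* makes a bounded number of successive selections. Each is made from a nonempty interval of length $N^{O(1)}$ that is efficiently determined by the earlier selections.

The input of a sampler is a tuple of words called a *seed*. We pad all seeds to a common length and write $\Omega$ for the set of seeds. The seeds producing an outcome $\xi$ form a product of intervals $\Omega_\xi$. Put $P(\xi)=|\Omega_\xi|/|\Omega|$.

Let $F$ be an efficient function on a set $\mathcal X$. A *sampler for $\sum_{\mathcal X}F$* is a sampler together with an identification of $\mathcal X$ with a set of its outcomes, such that
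$$|F(\xi)|\le BP(\xi)$$
for a polynomial $B$. The identification must be efficient in both directions, with efficiently recognizable image. We set $F=0$ on the other outcomes. A sum whose natural size is $y$ is understood to be divided by $y$ before this definition is applied.

A *block* consists of $K$ seeds made of distinct words. If these produce $\xi_1,\dots,\xi_K$, the corresponding *estimate* of the sum is
$$\frac1K\sum_{i=1}^K\frac{F(\xi_i)}{P(\xi_i)}.$$
A *comparison* consists of two estimates of the same sum, made with disjoint blocks and possibly different samplers. The sum and the samplers may depend efficiently on words outside these two blocks.

**Proposition 2.1.** *Let $B$ and $1/\tau$ be polynomial. Suppose that for each $K$ we have an efficiently described list of $(KL)^{O(1)}$ comparisons with bound $B$. If $K$ is a sufficiently large polynomial, one can construct an instance of Lossy-Code with factoring gates such that every solution assigns values to the words for which the two estimates in each comparison differ by at most $\tau$.*

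*One can use an instance of Factored-Lossy-Code instead, provided that:*

*(a) each word is only ever used to select from one fixed interval $[t]$;*

*(b) the sums and samplers do not depend on any words;*

*(c) in each comparison, given an outcome of either sampler in factored form, one can without an oracle test membership in $\mathcal X$, evaluate $F$, and compute the corresponding outcome of the other sampler in factored form.*

*Proof.* Call a function $\sigma$ with values in $\{0,\pm1\}$ *paired* if it is efficient and its support has an efficient involution $\pi$ with $\sigma\circ\pi=-\sigma$. A *test* consists of $K$ disjoint tuples $\alpha_1,\dots,\alpha_K$ of coordinates of the message, and a paired function $\sigma$. Both $\sigma$ and $\pi$ may depend on the other coordinates. The test *fails* if $|\sum_i\sigma(\alpha_i)|>\gamma K$, where $1/\gamma$ is a polynomial chosen below.

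We first show how to compress every message that fails one of $(KL)^{O(1)}$ tests. Include in the message signs $\beta_1,\dots,\beta_K$ on which no test depends. The encoder finds the first failed test and puts $I=\{i:\sigma(\alpha_i)\ne0\}$. For $i\in I$ it exchanges the signs $\sigma(\alpha_i)$ and $\beta_i$: if they differ, it replaces $(\alpha_i,\beta_i)$ by $(\pi(\alpha_i),-\beta_i)$. This operation is an involution and leaves $I$ unchanged.

Afterwards $|\sum_{i\in I}\beta_i|>\gamma K$. By Hoeffding's inequality at most $2^{K+1}e^{-\gamma^2K/2}$ sign vectors have this property, and they can be ranked and unranked using binomial coefficients. The encoder outputs the index of the test, the modified message without $\beta$, and the rank of $\beta$. For a large polynomial $K$ this saves more than one bit, and the decoder can reverse every step. Messages that pass all tests are sent to a fixed codeword. Thus every solution passes all tests.

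Next we turn a comparison into tests. Treating the positive and negative parts separately, assume $F\ge0$. Use primes for the second sampler, and put
$$h(\xi)=\lfloor|\Omega|F(\xi)/B\rfloor\le\min(|\Omega_\xi|,|\Omega'_\xi|).$$
Let $Q$ be a large constant multiple of $\lceil B/\tau\rceil$, and order each $\Omega_\xi$ cyclically. For $0\le l<Q$, let $\mathcal A_l$ be the union over $\xi\in\mathcal X$ of the arcs of length $h(\xi)$ starting at position $\lfloor l|\Omega_\xi|/Q\rfloor$. Define $\mathcal A'_l$ in the same way. Then
$$\frac1Q\sum_l1_{\mathcal A_l}(\omega)=\frac{F(\xi)}{BP(\xi)}+O(1/Q)\qquad(\omega\in\Omega_\xi),\tag{2.1}$$
and likewise for $\mathcal A'_l$. Matching positions within arcs gives a bijection $\phi\colon\mathcal A_l\to\mathcal A'_l$, efficient in both directions.

For seeds $\omega,\omega'$ and a sign $e$, define
$$\sigma_1=\begin{cases}1_{\mathcal A_l}(\omega)&e=1,\\-1_{\mathcal A'_l}(\omega')&e=-1,\end{cases}\qquad\sigma_2=e\,1_{\mathcal A_l}(\omega),\qquad\sigma_3=e\,1_{\mathcal A'_l}(\omega').$$
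The first function is paired by $(\omega,\omega',1)\leftrightarrow(\omega',\phi(\omega),-1)$. The other two are paired by changing the sign of $e$. Moreover,
$$1_{\mathcal A_l}(\omega)-1_{\mathcal A'_l}(\omega')=2\sigma_1-\sigma_2-\sigma_3.$$
Include further signs $e_1,\dots,e_K$ in the message. Apply these three tests, for every $l$ and with $\gamma=1/Q$, to the triples $(\omega_i,\omega_i',e_i)$ formed from the two blocks. If all of them pass, (2.1) shows that the estimates differ by $O(B/Q)$, which is at most $\tau$.

Finally, assume (a)–(c), and choose $M$ divisible by all the integers $t$ in (a). A word is then a pair in $[t]\times[M/t]$ whose first entry is the integer it selects. Give each word a *spare* coordinate in $[t]$. In the message, the first entries and the spares are factored coordinates. In the codeword, only the first entries are. Everything else is packed into coordinate $0$.

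By (c), the encoder can run all tests without an oracle. Only the involution for $\sigma_1$ changes any words. Say that $e_i$ *points to* $\omega_i$ if $e_i=1$, and to $\omega'_i$ otherwise. After the involution, the encoder knows the factorizations in the seed pointed to, but perhaps not those in the other seed.

When the failed test is of this kind, the encoder therefore finishes by exchanging, for every $i$, the first entries of the other seed with their spares. The codeword is now in factored form. The decoder reads $e_i$ and undoes this exchange. To evaluate $\sigma_1$ and its involution it needs only the factorizations in the seed pointed to, and it has these. $\square$

We now fix conventions for using Proposition 2.1. We write $\widetilde\sum$ for an estimate and $\widetilde{\mathbb E}$ for an estimated average. Each occurrence has its own block, except that named quantities keep their blocks. Every step below asserting that two estimates agree is entered in the list of comparisons, and we reason about an assignment supplied by the proposition.

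An estimate may occur in the summand of another estimate. A statement about the inner one is then needed only at the parameter values drawn by the outer one, and these are determined by other blocks. The nesting depth is bounded, so the list has $(KL)^{O(1)}$ entries and can be fixed in advance. Errors at drawn points are averaged, so the total error is $\tau L^{O(1)}$, with an exponent independent of $\tau$ and $K$. We call such errors *negligible* and write $\approx$ for equality up to them.

We use the following rules.

**(R1)** With a common sampler and block, estimates are exactly linear and monotone in $F$. Consequently, up to negligible errors, we may add and compare estimates that admit a common sampler. We may also reindex by bijections that are efficient in both directions.

**(R2)** If $\mathcal X$ is partitioned into polynomially many arithmetic progressions or singletons, with $F$ constant on each, then $\widetilde\sum F\approx\sum F$. Indeed, compare each piece with the uniform sampler on that piece.

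**(R3)** We have $\widetilde\sum_\xi\widetilde\sum_{\xi'}F\approx\widetilde\sum_{(\xi,\xi')}F$ whenever the composite sampler is a sampler for the double sum. Indeed, the left side is the mean, over $h\in\mathbb Z/K\mathbb Z$, of the estimates made by pairing the $i$th outer seed with the $(i+h)$th inner seed.

All our samplers are composed of uniform samplers and the *harmonic* sampler. The latter selects a dyadic interval and then an integer $d$ in it, so that $P(d)\gg1/(dL)$.

The first application is that Chebyshev's identity $\sum_{d\mid k}\Lambda(d)=\log k$ forces the estimates of prime counts in long intervals to be correct.

Let $\varepsilon$ be a negative power of $L$. Define a *grid* by $t_0=1$ and $t_{i+1}=\lfloor(1+\varepsilon)t_i\rfloor+1$, continued up to $N^3$. It has $O(L/\varepsilon)$ points. For $x\ge1$, let $x^-$ be the largest grid point not exceeding $x$.

Let $r\in\{1,8\}$ and $(a,r)=1$. For a grid point $s$, let $\Psi(s;a)$ be the estimate of
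$$\psi(s;r,a)=\sum_{d\le s,\ d\equiv a\,(r)}\Lambda(d)$$
made with the uniform sampler on $[s]$. Put $\Psi(x;a)=\Psi(x^-;a)$.

**Lemma 2.2.** *For $1\le y\le N^2$ we have $\Psi(y;a)=\psi(y;r,a)+O(\varepsilon L^2y)$.*

*Proof.* All congruences are modulo $r$. For each grid point $y$, fix a further block that draws $k$ uniformly from $[y]$. Write $\langle F\rangle_y$ for the resulting estimate of $\sum_{k\le y,\,k\equiv a}F(k)$. Errors in the next two displays are negligible relative to $y$.

For grid points $s\le y$, we have
$$\langle1_{[s]}\rangle_y\approx\#\{k\le s:k\equiv a\},\qquad\langle\Lambda1_{[s]}\rangle_y\approx\Psi(s;a).\tag{2.2}$$
In particular, $\Psi(x;a)\le\Psi(x';a)+\varepsilon x'$ whenever $x\le x'$.

Let $s$ be a grid point, let $st\le y$, and let $b$ be a reduced class. For $j\le\log_2y$, consider the sum of $\Lambda(d)$ over the pairs $(d,m)$ such that
$$d\le s,\qquad m\le t,\qquad m\equiv b,\qquad dm\equiv a,$$
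and $d$ is the $j$th prime power divisor of $dm$. We compare two estimates of this sum. The first draws $dm$ with the block of $\langle\cdot\rangle_y$. The second draws $d$ with the words of $\Psi(s;a\bar b)$ and draws $m$ uniformly from its range. Summing over $j$ gives
$$\Big\langle\sum_{\substack{dm=k,\ d\le s\\m\le t,\ m\equiv b}}\Lambda(d)\Big\rangle_y\approx\#\{m\le t:m\equiv b\}\,\Psi(s;a\bar b).\tag{2.3}$$

Define
$$S(y;a)=\sum_{m\le y,\ (m,r)=1}\Psi(y/m;a\bar m).$$
Apply (2.3) with $s=t_i$ and with $t=\lfloor y/t_i\rfloor$ and $t=\lfloor y/t_{i+1}\rfloor$. Subtracting, and summing over $i$ and $b$, we obtain
$$S(y;a)=\langle G\rangle_y+O(\varepsilon y),\qquad G(k)=\sum_{dm=k,\ d\le(y/m)^-}\Lambda(d).$$
Clearly $0\le G(k)\le\log k$. A divisor $d$ is omitted only if $t_i<d\le y/m<t_{i+1}$ for some $i$. This forces $y\ge1/\varepsilon$ and $dm>y/(1+\varepsilon)$. Also, $\log k$ varies by at most $\varepsilon$ on the integers of each $(t_i,t_{i+1}]$. Hence (2.2) gives
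$$S(y;a)=\sum_{k\le y,\ k\equiv a}\log k+O(\varepsilon Ly).\tag{2.4}$$

This extends from grid points to all real $1\le y\le N^2$. Indeed, $S(y;a)$ depends only on $\lfloor y\rfloor$. An integer $y$ outside the grid lies between two grid points of size $y(1+O(\varepsilon))$, and $\Psi$ is almost monotone as noted after (2.2).

The true function $\psi$ satisfies (2.4) with no error term. Subtracting and applying Möbius inversion, we find
$$|\Psi(y;a)-\psi(y;r,a)|\ll\sum_{d\le y}\varepsilon Ly/d\ll\varepsilon L^2y.\qquad\square$$

*Proof of Theorem 1.1.* Take $r=1$ and $\varepsilon=L^{-A-3}$. Choose grid points $s,y$ with
$$N\le s<y\le N+N/L^A,\qquad y-s\ge N/(2L^A).$$
By (2.2), Lemma 2.2 and the prime number theorem,
$$\langle\Lambda1_{(s,y]}\rangle_y\ge N/(4L^A).$$
For each $2\le j\le\log_2y$, compare the contribution of the numbers $p^j$ with the estimate obtained by drawing $p$ from $[\sqrt y]$. This shows that proper prime powers contribute $O(L^2\sqrt y)$ plus a negligible multiple of $y$. So one of the integers drawn by $\langle\cdot\rangle_y$ is a prime in $(s,y]$, and the reduction outputs it.

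Conditions (a) and (b) of Proposition 2.1 hold for all the comparisons used. So does (c), because the only correspondences between samplers are the identity, $(d,m)\leftrightarrow dm$ and $p\leftrightarrow p^j$. Taking $A=0$, and treating bounded $N$ directly, gives Bertrand–Chebyshev. $\square$

We turn to Theorem 1.2. As in the proof just given, proper prime powers up to $y$ can be discarded from any average over a progression of at least $y^{2/3}$ integers, once $y$ exceeds a fixed positive power of $N$.

Take $\varepsilon$ to be a large negative power of $L$. By Lemma 2.2, (R1) and (R2), the estimate of a sum of $\Lambda$ over an interval in $[y]$, restricted to a class modulo $r$, is correct up to $O(\varepsilon L^2y)$. Splitting into intervals of ratio $1+L^{-2}$ and using Mertens' estimate, we get
$$\widetilde{\sum_{\substack{s<k\le y\\k\equiv a\,(r)}}}\ \frac{\Lambda(k)}k=\frac{\log(y/s)}{\varphi(r)}+O(1)\qquad(1\le s\le y\le N^2).\tag{2.5}$$

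Let $\eta>0$ be a small constant, and let $c>0$ be small in terms of $\eta$. From now on implied constants are absolute, and $N$ is large in terms of the fixed parameters. We may assume $q\ge8$. Put $T=\lceil N^{2c}\rceil$ and $H=\lceil1/\eta\rceil$. Let $y_j$ be an efficiently computed integer within $1$ of $e^{j/T}$.

We write the group $\Gamma=\mathbb Z\times(\mathbb Z/q\mathbb Z)^\times$ additively. For $v=(j,a')\in\Gamma$ and $i\in\mathbb Z$, put $v+i=(j+i,a')$ and $\ell(v)=j/(TL)$. Define the *cell*
$$C(v)=\{y_j<k\le y_{j+1}:k\equiv a'\ (\mathrm{mod}\ q)\},$$
whose elements have size about $N^{\ell(v)}$. For $\ell(v)\ge\eta$, use one fixed block to define
$$f(v)=\tfrac12\widetilde{\mathbb E}_{C(v)}\Lambda,\qquad g(v)=\min\{f(v)-1,1\}\in[-1,1].$$
Put $g(v)=0$ if $\ell(v)<\eta$.

For $k\in C(v)$ we have $|C(v)|=(1+o(1))k/(qT)$. Thus (R3) and (2.5) give
$$\widetilde{\mathbb E}_t\,f(t)=1+o(1)\tag{2.6}$$
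whenever $\ell(t)$ ranges over a subinterval of $[\eta,3/2]$ of length at least $\eta$. Here the second coordinate of $t$ is either unrestricted or confined to one class modulo $8$.

The next proposition is the main step towards Theorem 1.2. Here and below, $\mathbb E_i$ denotes the exact average over $0\le i<H$.

**Proposition 2.3.** *For every sufficiently small $\eta>0$ there is $c>0$ such that the following hold.*

*(i) If $\eta\le\ell(v)\le3/2$, then $f(v)=1+g(v)+O(\eta)$.*

*(ii) If $1/100\le\ell(v)\le5/4$, then*
$$\mathbb E_i\Big[g(v+i)+\widetilde{\mathbb E}_{0\le\ell(t)\le\ell(v)}\,g(t)\,g(v+i-t)\Big]=O(\eta).$$

*Proof of Theorem 1.2 assuming Proposition 2.3.* Choose $u=(j,a)$ with $y_{j-1}<N\le y_j$. Then $\ell(u)=1+o(1)$, and the cells $C(u+i)$ with $0\le i<H$ lie in the required interval and residue class. We claim that one of the integers drawn in computing these values $f(u+i)$ is prime. The reduction then finds it by primality testing.

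Suppose not. Then $g(u+i)=-1+o(1)$ for all $0\le i<H$. Put $b(v)=g(u-v)$. Part (ii) at $u$, with the substitution $t=u-v$, gives
$$\widetilde{\mathbb E}_{v\in\mathcal V}\,\mathbb E_i\,[1-b(v)g(v+i)]=O(\eta),\qquad\mathcal V=\{v:0.01\le\ell(v)\le0.9\}.\tag{2.7}$$
We may restrict to $\mathcal V$ because the summand is nonnegative. Now multiply part (ii) at $v$ by $b(v)$, average over $\mathcal V$, and use (2.7). This yields
$$\widetilde{\mathbb E}_{v\in\mathcal V}\,\mathbb E_i\,\widetilde{\mathbb E}_{0\le\ell(t)\le\ell(v)}\,[1+b(v)g(t)g(v+i-t)]=O(\eta).\tag{2.8}$$

We need an elementary inequality. If $x,x_1,\dots,x_k\in[-1,1]$ and $x_1\cdots x_k=\lambda x$ with $0\le\lambda\le1$, then
$$1-x\le2(1-\lambda x)\le2\sum_{j=1}^k(1-x_j).\tag{2.9}$$
The second step follows by induction from $(1-x_1)(1-x_2)\ge0$.

Let $\mathcal U=\{t:0.02\le\ell(t)\le0.4\}$, and define the nonnegative functions
$$\Delta_1(t,t',i)=1+b(t+t'-i)g(t)g(t'),\qquad\Delta_2(t,t')=1+g(t+t')g(t)g(t').$$
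Substitute $t'=v+i-t$ in (2.8) and restrict to $t,t'\in\mathcal U$. This shows that $\Delta_1$ has estimated mean $O(\eta)$ over $t,t'\in\mathcal U$ and $0\le i<H$. By (2.9),
$$\Delta_2(t,t')\le2\Delta_1(t,t',i)+2\big(1-b(v)g(v+i)\big),\qquad v=t+t'-i.$$
So (2.7) shows that $\Delta_2$ also has estimated mean $O(\eta)$ on $\mathcal U^2$.

Now let $0.15\le\ell(v)\le0.2$ and $0.05\le\ell(h)\le0.1$. Another application of (2.9) gives
$$1+b(2v-i)\le2\Delta_1(v+h,v-h,i)+2\Delta_2(v,h)+2\Delta_2(v-h,h).$$
The pairs $(v,h)$ form a set of size comparable to $|\mathcal U|^2$. Each of the three maps into $\mathcal U^2$ appearing on the right is at most four-to-one. Its fibres are efficiently computable, since square roots modulo a power of two are. Averaging therefore gives
$$\widetilde{\mathbb E}_v\,\mathbb E_i\,[1+b(2v-i)]=O(\eta).$$

The squares in $(\mathbb Z/q\mathbb Z)^\times$ are the classes congruent to $1$ modulo $8$. Every $w\in\Gamma$ with such a second coordinate and with $0.31\le\ell(w)\le0.39$ equals $2v-i$ for at least $4\lfloor H/2\rfloor$ pairs $(v,i)$. Hence $1+g(u-w)$ has estimated mean $O(\eta)$ over these $w$. By part (i), so does $f(u-w)$.

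But $u-w$ ranges over a set to which (2.6) applies, namely the class $a$ modulo $8$ with $\ell$ in an interval of length $0.08$. For a sufficiently small $\eta$ this is a contradiction. $\square$

## 3. Proof of Proposition 2.3

We will establish Selberg's formula for estimates over short progressions. To reach intervals of length $N^{1-c}$, we first remove the integers with small prime factors.

Let $\delta>0$ be small, and put
$$\nu=\lceil5\log_2(1/\delta)\rceil,\qquad\kappa=2\nu+20,\qquad c=\delta/10.$$
Choose $\delta$ so that $\kappa^3\delta\le\eta^2$. Let $z=2^{2^J}$ satisfy $N^{\delta/2}<z\le N^\delta$, and put $Z=z^\kappa$. Let $\rho_w$ be the indicator function of the integers with no prime factor below $w$, and write $\rho=\rho_z$.

A *window of height $y$* is a set
$$W=\{y<k\le y':k\equiv a'\ (\mathrm{mod}\ q')\},\qquad y(1+N^{-3c})\le y'\le2y,$$
where $a'$ is odd and $q'$ is a power of two with $2\le q'\le N^c$. For odd $d$, the set $W/d=\{m:dm\in W\}$ is a window of height $y/d$. If $y/d\ge z/2$, then
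$$|W/d|=(1+O(N^{-c}))\,|W|/d.\tag{3.1}$$

We begin with a crude bound.

**Lemma 3.1.** *For $2\le w\le x\le N^2$,*
$$R(w,x):=\widetilde\sum_{k\le x}\frac{\rho_w(k)}k\ll\frac{\log x}{\log w}.$$

*Proof.* The map $(k,m)\mapsto km$ is injective on pairs with $\rho_w(k)=1$ and $m<w$, and it has an efficient inverse. By (R1) and (R3), up to a negligible error,
$$R(w,x)\,\widetilde\sum_{m<w}\frac1m\le\widetilde\sum_{k\le xw}\frac1k.$$
By (R2) on dyadic intervals, the two harmonic estimates have orders $\log w$ and $\log x$. $\square$

Next comes a version of the fundamental lemma of the sieve. We never need to know the value of its main term, only that it is the same for all windows.

**Lemma 3.2.** *There is a number $V$ with $|V|\ll1/(\delta L)$ such that every window of height $Z\le y\le N^2$ satisfies*
$$\widetilde{\mathbb E}_W\,\rho=V+O(\delta^2/L).$$

*Proof.* Put $z_j=2^{2^{J-j}}$ for $0\le j\le J$. For $n\in\{\nu,\nu+1\}$, let $\mathcal D_n$ be the set of odd squarefree $d$ whose prime factors are all below $z$ and which, for each $1\le j\le J$, have at most $n+4j$ prime factors that are at least $z_j$. Every $d\in\mathcal D_n$ satisfies
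$$d\le\prod_{j=1}^Jz_{j-1}^{\,n+4j}\le z^{2n+16}\le Z/z^2.$$
Put $V_n=\widetilde\sum_{d\in\mathcal D_n}\mu(d)/d$. By (R2), (R3) and (3.1),
$$V_n\approx\frac1{|W|}\widetilde{\sum_{d\in\mathcal D_n,\ dm\in W}}\mu(d).\tag{3.2}$$

If $\rho(dm)=1$ then $d=1$, and these pairs contribute $\widetilde{\mathbb E}_W\rho$. Otherwise let $p<z$ be the least prime factor of $dm$. Insert $p$ into $d$, or remove it if it is already present, keeping the product $dm$ fixed. Wherever this stays within $\mathcal D_n$, it is an efficient sign-reversing involution. By (R1), those terms cancel up to a negligible error.

A pair is left over only if $p\nmid d$ and $dp\notin\mathcal D_n$. In that case, for some $j$, we have $p\ge z_j$ and $d$ has exactly $n+4j$ prime factors that are at least $z_j$. Since $p$ is the least prime factor of $dm$, it follows that
$$\rho_{z_j}(dm)=1,\qquad d\text{ has exactly }n+4j\text{ prime factors}.\tag{3.3}$$
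In particular $\mu(d)=(-1)^n$. Let $U_n(W)\ge0$ be the estimated number of leftover pairs, divided by $|W|$. Then (3.2) becomes
$$V_n\approx\widetilde{\mathbb E}_W\rho+(-1)^nU_n(W).$$
So, up to negligible errors, $\widetilde{\mathbb E}_W\rho$ lies between $V_\nu$ and $V_{\nu+1}$, and
$$|V_\nu-V_{\nu+1}|\approx U_\nu(W)+U_{\nu+1}(W).$$

Sum this last relation over the $\asymp L$ windows formed by the odd integers in the dyadic intervals contained in $[N,N^2]$. On each of these, $1/|W|\ll1/(dm)$. A pair satisfying (3.3) gives rise to $2^{n+4j}$ triples $(d_1,d/d_1,m)$ with $d_1\mid d$. This number is polynomial, and different pairs give different triples. Therefore Lemma 3.1 gives, apart from negligible errors,
$$L|V_\nu-V_{\nu+1}|\ll\sum_{j=1}^J2^{-\nu-4j}R(z_j,N^2)^3\ll2^{-\nu}\sum_{j\ge1}2^{-4j}(2^j/\delta)^3\ll\delta^2.$$
This proves the asserted formula with $V=V_\nu$. Summing that formula over the same dyadic windows gives $L|V|\ll R(z,N^2)+\delta^2\ll1/\delta$. $\square$

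We can now prove Selberg's formula. Put $\theta=\Lambda\rho/2$, and let $*$ denote Dirichlet convolution.

**Lemma 3.3.** *Every window of height $N^\eta/2\le y\le2N^{3/2}$ satisfies*
$$\widetilde{\mathbb E}_W\,\theta+\frac2{\log y}\widetilde{\mathbb E}_W(\theta*\theta)=2+O(\eta).$$
*In particular, $\widetilde{\mathbb E}_W\,\theta\le2+O(\eta)$.*

*Proof.* Multiply the identity $\Lambda\log+\Lambda*\Lambda=\mu*\log^2$ by the completely multiplicative function $\rho$. An integer $k\le N^2$ with $\rho(k)=1$ has a number of divisors bounded in terms of $\delta$. So (R2) and (R3) give
$$2\,\widetilde{\mathbb E}_W(\theta\log+2\,\theta*\theta)\approx\frac1{|W|}\widetilde{\sum_{dm\in W}}\mu(d)\rho(d)\rho(m)\log^2m.\tag{3.4}$$

First consider the terms with $d>y/Z$. Here $m<2Z$, and $W/m$ has height at least $Z$, because $y\ge2Z^2$. Summing over $d$ first and using Lemmas 3.1 and 3.2, we bound these terms by
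$$\ll(\log Z)^2\,R(z,2Z)\,\frac1{\delta L}\ll\kappa^3\delta L\le\eta^2L.$$

For $d\le y/Z$ we sum over $m$ first. On $W/d$ we have $\log^2m=\log^2(y/d)+O(L)$. By Lemma 3.2 and the bound $R(z,N^2)\ll1/\delta$, these terms contribute
$$V\,\widetilde\sum_{d\le y/Z}\frac{\mu(d)\rho(d)}d\log^2(y/d)+O(\delta L+\delta^{-2}).$$
The main term depends on $W$ only through $y$. Hence the left side of (3.4) is the same, up to $O(\eta^2L)$, for all windows of height $y$.

We evaluate it on the window $W_0$ of odd integers in $(y,2y]$. By Lemma 2.2 and the prime number theorem, $\widetilde{\mathbb E}_{W_0/d}\,\theta=1+o(1)$ for odd $d\le y/z$. Integers $d>2y/z$ do not contribute to $\theta*\theta$. Those with $y/z<d\le2y/z$ contribute $O(\delta L)$ to its mean, by (2.5) and the bound $\theta\ll\delta L$ on $W_0/d$. Using (2.5) again, we obtain
$$\widetilde{\mathbb E}_{W_0}(\theta*\theta)=(1+o(1))\,\widetilde\sum_{d\le y/z}\frac{\theta(d)}d+O(\delta L)=\tfrac12\log y+O(\delta L).$$
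Consequently, for every window $W$ of height $y$,
$$\widetilde{\mathbb E}_W(\theta\log+2\,\theta*\theta)=2\log y+O(\eta^2L).$$
Finally, $\log k=\log y+O(1)$ on $W$, all terms are nonnegative, and $\log y\gg\eta L$. Dividing by $\log y$ proves the lemma. $\square$

*Proof of Proposition 2.3.* A cell with $\ell(v)\ge\eta$ is a window. On such a cell, $\theta$ and $\Lambda/2$ differ only at proper prime powers, so $f(v)\approx\widetilde{\mathbb E}_{C(v)}\theta$. Lemma 3.3 gives $f(v)\le2+O(\eta)$, which is part (i).

For part (ii), let $W$ be the union of the cells $C(v+i)$ with $0\le i<H$, and let $y$ be its height. These cells have the same size up to a factor $1+o(1)$, so
$$\widetilde{\mathbb E}_W\theta=1+\mathbb E_i\,g(v+i)+O(\eta).\tag{3.5}$$

Next consider
$$\widetilde{\mathbb E}_W(\theta*\theta)\approx\frac1{|W|}\widetilde{\sum_{dm\in W}}\theta(d)\theta(m).$$
The terms with $\min(d,m)\le N^{3\eta}$ contribute $O(\eta L)$. To see this, apply the upper bound of Lemma 3.3 to the larger variable and (2.5) to the smaller one.

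Put $\mathcal T=\{t:2\eta\le\ell(t)\le\ell(v)-2\eta\}$. Every remaining pair satisfies $d\in C(t)$ and $m\in C(v+i-t)$ for some $t\in\mathcal T$ and $-2\le i\le H$. Conversely, if $t\in\mathcal T$ and $1\le i\le H-3$, then every such pair has $dm\in W$. Both assertions follow from
$$y_{j+j'-1}\le y_jy_{j'}<y_{j+1}y_{j'+1}\le y_{j+j'+3},$$
which holds in this range because $N^{-\eta}=o(1/T)$.

For the values of $t$ and $i$ just described,
$$\frac{|C(t)|\,|C(v+i-t)|}{|W|}=\frac{1+o(1)}{HqT}.$$
Also, the number of $t\in\Gamma$ with $0\le\ell(t)\le\ell(v)$ is $(\frac12+o(1))\,qT\log y$, and all but a proportion $O(\eta)$ of them lie in $\mathcal T$.

We now use (R3) to estimate the sums over $d$ and $m$ within their cells. Since $f$ is bounded, the boundedly many exceptional values of $i$ contribute a proportion $O(1/H)=O(\eta)$. We obtain
$$\frac2{\log y}\widetilde{\mathbb E}_W(\theta*\theta)=\mathbb E_i\,\widetilde{\mathbb E}_{t\in\mathcal T}\,f(t)f(v+i-t)+O(\eta).$$
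Insert $f=1+g+O(\eta)$. By (2.6), both $g(t)$ and $g(v+i-t)$ have estimated mean $O(\eta)$ over $\mathcal T$. Enlarging $\mathcal T$ to the full range costs a further $O(\eta)$, so
$$\frac2{\log y}\widetilde{\mathbb E}_W(\theta*\theta)=1+\mathbb E_i\,\widetilde{\mathbb E}_{0\le\ell(t)\le\ell(v)}\,g(t)g(v+i-t)+O(\eta).\tag{3.6}$$
Substituting (3.5) and (3.6) into Lemma 3.3 proves part (ii). $\square$
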